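\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{roth}{K.~Roth's Theorem}
\newtheorem*{schmidt}{W.~Schmidt's Theorem}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}

\begin{document}
\title[Cyclic shifts and bounded differences]{Cyclic shifts of the van der Corput set and bounded differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Bilyk}, D.~Bilyk exhibited a cyclic shift of the $N$-point
van der Corput set whose $L^2$ discrepancy has the optimal order
$\sqrt{\log N}$. We give a short, self-contained proof of his
theorem. One integration by parts evaluates the mean of the
discrepancy function, and repeated bisection of the square bounds its
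variance. Neither Fourier coefficients nor the Halton--Zaremba
formula are needed.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{discrepancy function} of a set $\mathcal A\subset[0,1]^2$
of $N$ points is
\begin{equation*}
D_{\mathcal A}(x_1,x_2)=\#\bigl(\mathcal A\cap[0,x_1)\times[0,x_2)\bigr)-Nx_1x_2 .
\end{equation*}
Two classical results limit how small it can be. We write
$A\lesssim B$, or $B\gtrsim A$, when $A\le CB$ with an absolute
constant $C$.

\begin{roth}[\cite{Roth}, 1954]
Every $N$-point set $\mathcal A\subset[0,1]^2$ satisfies
$\|D_{\mathcal A}\|_2\gtrsim(\log N)^{1/2}$.
\end{roth}

\begin{schmidt}[\cite{Schmidt}, 1972]
Every $N$-point set $\mathcal A\subset[0,1]^2$ satisfies
$\|D_{\mathcal A}\|_\infty\gtrsim\log N$.
\end{schmidt}

For $N=2^n$, $n\ge1$, the order in Schmidt's bound is attained by the
van der Corput set \cite{vdC}, which in binary notation is
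\begin{equation*}
\V_n=\bigl\{(0.a_1a_2\dots a_n1,\ 0.a_n\dots a_2a_11):\ a_j\in\{0,1\}\bigr\}.
\end{equation*}
This set misses Roth's bound: a computation of Halton and Zaremba
\cite{HZ} gives
\begin{equation}\label{e.hz}
\|D_{\V_n}\|_2^2=\frac{n^2}{64}+O(n).
\end{equation}
The defect can be repaired in three well-known ways.

\emph{1. Reflection.} One adjoins a mirror image of the set, an idea
of Davenport \cite{Davenport}.

\emph{2. Scrambling.} One flips some of the binary digits; see
\cite{HZ,Chen}, and \cite{BLPV,HKP1} for an analysis based on
two-parameter Haar coefficients.

\emph{3. Cyclic shifts.} One replaces $\V_n$ by
\begin{equation*}
\V_n^\alpha=\bigl\{\bigl((p_1+\alpha)\bmod 1,\ p_2\bigr):\ (p_1,p_2)\in\V_n\bigr\}.
\end{equation*}
Roth \cite{Roth4} showed by averaging that a good $\alpha$ exists,
and Bilyk \cite{Bilyk} found one. Our purpose is to give a simpler
proof of Bilyk's result.

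\begin{theorem}[Bilyk]\label{t.main}
Write $n=n_0+n_1+n_2$ with nonnegative integers satisfying
$6\mid n_1$, $8\mid n_2$, $17n_1=54n_2$ and $n_0<568$. Let
$\alpha_0=1-k/2^n$, where
\begin{equation}\label{e.k}
k=\bigl(\,\underbrace{0\dots0}_{n_0\ \textup{digits}}\
\underbrace{00001111\dots00001111}_{n_2\ \textup{digits}}\
\underbrace{000111\dots000111}_{n_1\ \textup{digits}}\,\bigr)_2+1 .
\end{equation}
Then $\|D_{\V_n^{\alpha_0}}\|_2\lesssim n^{1/2}$.
\end{theorem}

The proof treats all shifts $\alpha\in2^{-n}\mathbb Z$ at once. Put
\begin{equation*}
\varphi(t)=\operatorname{dist}(t,\mathbb Z),\qquad
T_m(t)=\sum_{j=1}^{m}\varphi(2^{j-1}t)\quad(m\ge0).
\end{equation*}
We show that for every such $\alpha$,
\begin{equation}\label{e.general}
0\le\|D_{\V_n^\alpha}\|_2^2-\Bigl(\frac n8-\frac{T_n(\alpha)}2\Bigr)^2\le 2n+4 .
\end{equation}
Thus $\alpha$ gives the optimal order exactly when
$T_n(\alpha)=n/4+O(\sqrt n)$.

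The only earlier proof of Theorem~\ref{t.main} known to us is the
original one; the later papers \cite{FKP,HKP2} refer to it. We keep
its first step, which is to separate the mean of the discrepancy
function from the rest. In \cite{Bilyk} the mean is found by counting
digits and evaluating a quadratic form in the digits of $k-1$. The
rest is controlled by comparing the Fourier coefficients of the
shifted and unshifted sets case by case, and then invoking
\eqref{e.hz}. Here the mean comes from an integration by parts. The
rest is controlled directly, because moving either variable by a
power of two changes the discrepancy function by at most $2$,
whatever the shift.

The ingredients are classical, although we prove all that we use. The
sums $T_m$ occur in the formulas of B\'ejian and Faure \cite{BF} and
of Chaix and Faure \cite{CF} for the discrepancy of the van der
Corput sequence (see \cite{FKP}), and our identity \eqref{e.slope} is
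a differentiated form of the formula for the $L^1$ discrepancy. The
even distribution of $2^r$ consecutive terms of that sequence, used
in Lemma~\ref{l.step}, is its basic property and also underlies
\cite{Roth4}. The proof of Lemma~\ref{l.var} is the martingale method
of bounded differences \cite{Azuma,McD}. Related probabilistic
treatments of the digits, for the one-dimensional sequence, appear in
\cite{DLP,Borda}.

We compute the mean in \S2, bound the variance in \S3, and combine
the two in \S4. Throughout, $N=2^n$, $\alpha\in2^{-n}\mathbb Z$,
$D=D_{\V_n^\alpha}$, and $\int D$ is the integral over $[0,1]^2$. As
$p=(p_1,p_2)$ runs through $\V_n^\alpha$, each of $p_1$ and $p_2$
takes every value $(i+\frac12)/N$, $0\le i<N$, exactly once.

\section{The mean of the discrepancy function}

\begin{lemma}\label{l.mean}
For every $\alpha\in2^{-n}\mathbb Z$, we have
$\displaystyle\int D=\frac n8-\frac{T_n(\alpha)}2$.
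\end{lemma}

\begin{proof}
Let $I_p$ be the open interval of length $1/N$ centered at $p_1$. If
$p\in\V_n$ has digits $a_1,\dots,a_n$, then every $t\in I_p$ begins
with these digits, so $\varphi(2^{j-1}t)$ has slope $2^{j-1}(1-2a_j)$
on $I_p$. Since $Np_2=\frac12+\sum_j2^{j-1}a_j$, these slopes add up
to $N(1-2p_2)$. The shift moves the intervals together with the
points, and $T_n$ has period $1$, so
\begin{equation}\label{e.slope}
T_n'(t-\alpha)=N(1-2p_2)\qquad\text{for }p\in\V_n^\alpha,\ t\in I_p .
\end{equation}
Summing over $p\in\V_n^\alpha$, and using $\sum_p(1-p_1)=N/2$ and
$1-p_1=N\int_{I_p}(1-t)\,dt$, we get
\begin{align*}
\int D&=\sum_p(1-p_1)(1-p_2)-\frac N4
=\frac12\sum_p(1-p_1)(1-2p_2)\\
&=\frac12\int_0^1(1-t)\,T_n'(t-\alpha)\,dt
=\frac12\int_0^1T_n(t-\alpha)\,dt-\frac12T_n(-\alpha).
\end{align*}
The last step is an integration by parts, valid because $T_n$ is
continuous and piecewise linear. Finally, $T_n$ is even, and each of
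its $n$ terms has mean $\frac14$.
\end{proof}

To evaluate $T_n(\alpha_0)$, observe that the two patterns in
\eqref{e.k} are the binary periods of
\begin{equation*}
\frac1{17}=\frac{15}{255}=0.\overline{00001111}
\qquad\text{and}\qquad
\frac19=\frac7{63}=0.\overline{000111}.
\end{equation*}

\begin{lemma}\label{l.alpha}
The shift of Theorem~\ref{t.main} satisfies
$\bigl|T_n(\alpha_0)-\frac14(n-n_0)\bigr|\le3$.
\end{lemma}

\begin{proof}
The number $\beta=k/2^n$ has a binary expansion consisting of the $n$
digits shown in \eqref{e.k}, followed by $111\dots$. Since $T_n$ is
even and $1$-periodic,
\begin{equation*}
T_n(\alpha_0)=T_n(\beta)=T_{n_0}(\beta)+T_{n_2}(2^{n_0}\beta)+T_{n_1}(2^{n_0+n_2}\beta).
\end{equation*}
Modulo $1$, the three arguments share their first $n_0$, $n_2$ and
$n_1$ digits with $0$, $\frac1{17}$ and $\frac19$, respectively. As
$|T_m'|\le2^m$, we have
\begin{equation}\label{e.lip}
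|T_m(s)-T_m(t)|\le1\qquad\text{whenever }|s-t|\le2^{-m}.
\end{equation}
Hence $T_n(\alpha_0)$ is within $3$ of
$T_{n_2}(\frac1{17})+T_{n_1}(\frac19)$. Because $2^4\equiv-1\pmod{17}$
and $2^3\equiv-1\pmod 9$, the terms of these two sums repeat with
periods $4$ and $3$. Their total is therefore
\begin{equation*}
\frac{n_2}4\cdot\frac{1+2+4+8}{17}+\frac{n_1}3\cdot\frac{1+2+4}9
=\frac{n_1+n_2}4-\frac{n_2}{34}+\frac{n_1}{108}.
\end{equation*}
The last two terms cancel, since $17n_1=54n_2$.
\end{proof}

\section{The variance of the discrepancy function}

\begin{lemma}\label{l.step}
Let $x,x'\in[0,1]^2$ agree in one coordinate and differ by $h$ in the
other.
\begin{itemize}
\item[(a)] If $h\le2^{-n}$, then $|D(x)-D(x')|\le1$.
\item[(b)] If $h=2^{-l}$ with $l\in\{1,\dots,n\}$, then
$|D(x)-D(x')|\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
Up to sign, $D(x)-D(x')$ is the discrepancy
$\#(\V_n^\alpha\cap R)-N|R|$ of a half-open rectangle $R$ with a side
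of length $h$. In case (a) both terms lie in $[0,1]$, and we are
done.

In case (b), undo the shift. We must then bound the discrepancy of
$\V_n$ in a product $I\times J$ of half-open arcs of
$\mathbb R/\mathbb Z$. Interchanging the coordinates preserves
$\V_n$, so we may assume that $|I|=2^{-l}$. Let $M=2^{n-l}$. For the
points with $p_1\in I$, the integer $(a_1\dots a_n)_2$ runs through
$M$ consecutive residues modulo $N$, and hence through every residue
modulo $M$ once. So the string $a_n\dots a_{l+1}$, with which $p_2$
begins, takes every possible value once. Thus, for each interval
$K=[i/M,(i+1)/M)$, $0\le i<M$, the box $I\times K$ contains exactly
one point. It also has area $1/N$.

Now cut $I\times J$ into the pieces $I\times(J\cap K)$. A piece has
discrepancy zero if $K\subset J$ or $K\cap J=\emptyset$. Any other
$K$ contains an endpoint of $J$, so there are at most two of them,
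and each contributes a difference of two numbers in $[0,1]$.
\end{proof}

\begin{lemma}\label{l.var}
For every $\alpha\in2^{-n}\mathbb Z$, we have
$\bigl\|D-\int D\bigr\|_2^2\le2n+4$.
\end{lemma}

\begin{proof}
Starting from the unit square, bisect all current rectangles $2n$
times, first $n$ times by vertical cuts and then $n$ times by
horizontal ones. On each rectangle present after $j$ steps, let $f_j$
equal the average of $D$ over that rectangle. Then $f_0=\int D$ and
\begin{equation}\label{e.dec}
D-\int D=(f_1-f_0)+\dots+(f_{2n}-f_{2n-1})+(D-f_{2n}).
\end{equation}
These $2n+1$ terms are orthogonal: the $j$th has mean zero on each
rectangle present after $j-1$ steps, while all earlier terms are
constant there.

The two halves of a bisected rectangle are translates of each other
by some $2^{-l}$, $1\le l\le n$, along a coordinate axis. By
Lemma~\ref{l.step}(b), the averages of $D$ over them differ by at
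most $2$. The average over the whole rectangle lies midway between
these two, so $|f_j-f_{j-1}|\le1$. The final rectangles are squares
of side $2^{-n}$, so Lemma~\ref{l.step}(a), applied once in each
coordinate, gives $|D-f_{2n}|\le2$. The lemma now follows from
\eqref{e.dec} and the Pythagorean theorem.
\end{proof}

\section{Proof of Theorem \ref{t.main}}

Since $\|D\|_2^2=(\int D)^2+\|D-\int D\|_2^2$, Lemmas~\ref{l.mean}
and~\ref{l.var} give \eqref{e.general}. By Lemma~\ref{l.alpha},
\begin{equation*}
\Bigl|\frac n8-\frac{T_n(\alpha_0)}2\Bigr|\le\frac{n_0}8+\frac32<73 .
\end{equation*}
Therefore $\|D_{\V_n^{\alpha_0}}\|_2^2\le2n+4+73^2\lesssim n$. \qed

\medskip

\emph{Remark 1.} Estimate \eqref{e.general} also supplies a simpler
good shift. Let $m=\lfloor3n/4\rfloor$, and let
$\alpha_1=2^{-m}\lfloor2^m/3\rfloor$ be $\frac13=0.0101\dots$
truncated to $m$ digits. Then $T_n(\alpha_1)=T_m(\alpha_1)$, which by
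\eqref{e.lip} is within $1$ of $T_m(\frac13)=m/3$. Hence
$|T_n(\alpha_1)-n/4|\le5/4$, and
$\|D_{\V_n^{\alpha_1}}\|_2^2\le2n+5$ for every $n$.

\smallskip

\emph{Remark 2.} The same decomposition handles all finite exponents.
Azuma's inequality \cite{Azuma} states that a martingale
$f_0,\dots,f_m$ with $|f_j-f_{j-1}|\le1$ satisfies
$\mathbb P(|f_m-f_0|\ge t)\le2e^{-t^2/(2m)}$ for $t>0$. Applied to
\eqref{e.dec}, it shows that the set where $|D-\int D|\ge t+2$ has
area at most $2e^{-t^2/(4n)}$. Consequently
$\|D\|_q\lesssim\sqrt{qn}$ for all $1\le q<\infty$ when
$\alpha=\alpha_0$ or $\alpha=\alpha_1$. For scrambled van der Corput
sets, the corresponding bound was proved in \cite{BLPV}.

\end{document}
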